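\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Hh}{\mathcal H^1}
\newcommand{\Dd}{\mathcal D}

\begin{document}

\title[The exact shape of the cusp on the axis]{The free boundary of steady axisymmetric inviscid flow with vorticity: the exact shape of the cusp on the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a steady axisymmetric inviscid flow with gravity and general vorticity, near a point where its free surface meets the axis below the stagnation level. Du, Huang and Pu proved, under a growth assumption, that the surface is a cusp there. We determine this cusp, with no growth assumption. The blow-up limit is unique and explicit, and the surface has $N=1$ or $N=2$ branches. At distance $d$ from the tip, its radius is either
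\[
\Big(\frac2e+o(1)\Big)\,d\,\exp\Big(-\sqrt{\tfrac N2\log\tfrac1d}\Big)
\]
or at most $d^{3/2}$ times a power of $\log\frac1d$. The first law does not depend on the vorticity, the depth or the outer flow. We construct flows which obey it, with the air either above or below the water.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

A steady axisymmetric ideal flow without swirl, subject to gravity and bounded by a surface of constant pressure, is described by a stream function $\psi\ge0$ with
\begin{equation}\label{P}
\begin{cases}
\operatorname{div}\big(\frac1x\nabla\psi\big)=-xf(\psi)&\text{in }\Omega\cap\{\psi>0\},\\
\frac1{x^2}|\nabla\psi|^2=-y&\text{on }\Omega\cap\partial\{\psi>0\}.
\end{cases}
\end{equation}
Here $x$ is the distance to the axis, $y$ is the height, $\Omega$ is relatively open in $\{x\ge0\}$, and $f$ is continuous. Du, Huang and Pu \cite{DHP} sort the degenerate points of the free boundary into Type 1 ($x>0$, $y=0$), Type 2 ($x=0$, $y<0$) and Type 3 (the origin). This paper is about Type 2.

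Such points were analysed by Varvaruca and Weiss \cite{VW} for $f=0$, and in \cite[Theorem 1.2]{DHP} for general $f$. Suppose that the velocity is bounded and that the free boundary is an injective curve. Then the curve is tangent to the axis, and every blow-up limit is $Cx^2$ for some $C\ge0$. The list of profiles in \cite{DHP} consists of a single cusp, a double cusp, and a cusp of zero density formed by two branches on the same side. These results do not give the value of $C$ or the order of contact with the axis. Nor do they say whether such points exist: in \cite{VW}, air cusps are put forward as a possibility.

Much of the later progress concerns stagnation points. Horizontally flat points are studied in \cite{DY1}, cusps at stagnation points of gravity waves are excluded in \cite{DPY}, and the growth assumption is removed for planar irrotational waves in \cite{DYZ}. On the axis, the qualitative cusp statement has been extended to compressible flows \cite{DY3}. Non-minimizing cavity flows with bounded velocity are studied in \cite{BFV}. Without gravity, Brock \cite{Br} constructed finite cavities behind star-like obstacles and investigated their end-point on the axis.

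Laws with logarithmic corrections are known in neighbouring problems. One is Levinson's law \cite{Le} for a cavity at infinity, for which see the recent work of Li, Lin, Weiss and Xie \cite{LLWX}. Another is the formal slender-body theory of a collapsing cavity by Eggers, Fontelos, Leppinen and Snoeijer \cite{EFLS}, in which the square root of a logarithm also appears. A formal computation of that kind suggested the law proved here. We know of no earlier proof of it.

Our proofs use no monotonicity formula. We regard the surface as a vortex sheet and exploit the fact that the velocity it induces cancels the outer flow on the part of the axis lying in the air. This gives an exact identity whose main terms are positive. Explicit barriers and a pressure estimate turn the identity into an ordinary differential equation for the opening of the cusp. The passage to five dimensions \cite{We}, the vortex-sheet representation and the maximum principle for the pressure are classical tools.

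\subsection{Definitions and notations}

We write $X=(x,y)$, $B_r^+=\{|X|<r,\ x>0\}$, $\Gamma=\Omega\cap\partial\{\psi>0\}\cap\{x>0\}$, and $u=\frac1x(-\psi_y,\psi_x)$ for the velocity. The sets $\{\psi>0\}$ and $\{\psi=0,\ x>0\}$ are the fluid and the air. Fix $X_0=(0,y_0)\in\Omega$ with $y_0<0$.

\begin{definition}\label{def}
A continuous function $\psi\ge0$ which vanishes on the axis is a \emph{solution} near $X_0$ if the following hold in a neighbourhood of $X_0$.

(i) $\psi$ is $C^2$ in the fluid and satisfies the first equation of \eqref{P}.

(ii) $\Gamma$ is locally a $C^{2,\alpha}$ curve. From each side occupied by fluid, $\psi$ is $C^1$ up to $\Gamma$ and satisfies the second equation of \eqref{P}.
\end{definition}

These are the properties of the weak solutions in \cite[Definition 1.3, Remark 1.1]{DHP}. As there, the Bernoulli condition is part of the problem also on arcs with fluid on both sides. We do not assume stationarity under domain variations, or any bound on the velocity.

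\begin{assumption}\label{A}
There are $N\ge1$ continuous injective curves $g_j:[0,1]\to\Gamma\cup\{X_0\}$ with $g_j(0)=X_0$, disjoint except for $X_0$, which cover $\Gamma$ in a neighbourhood of $X_0$. We call them the \emph{arcs}.
\end{assumption}

The injective curve of \cite[Assumption 1.2]{DHP} is the case $N\le2$.

A point of the axis is \emph{dry} if $\psi$ vanishes near it, and \emph{wet} if $\psi>0$ near it off the axis. At a wet point, $w(y)=\lim_{x\to0}2\psi/x^2$ is the axial speed. Finally,
\[
\psi_r(X)=r^{-2}\psi(X_0+rX).
\]

\subsection{Main results}

The first result identifies the blow-up limit and removes the cusp of zero density from the list of \cite{DHP}.

\begin{theorem}[Blow-up limit]\label{T1}
Let $\psi$ be a solution near $X_0$ satisfying Assumption \ref{A}. Then $N\le2$. Each arc is tangent to one of the two half-axes issuing from $X_0$, and different arcs are tangent to different half-axes. Near $X_0$, a half-axis is dry if an arc is tangent to it, and wet otherwise. The fluid has full density at $X_0$, and
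\[
\psi_r\to\psi_0:=\tfrac12\sqrt{-y_0}\,x^2\qquad\text{locally uniformly as }r\to0.
\]
\end{theorem}

The second result is the main one.

\begin{theorem}[Shape of the cusp]\label{T2}
Under the same hypotheses, put $d=|y-y_0|$. Exactly one of the following cases occurs.

\textbf{Case 1. Universal cusp.} As $(x,y)\to X_0$ along $\Gamma$,
\begin{equation}\label{law}
x=\Big(\frac2e+o(1)\Big)\,d\,\exp\Big(-\sqrt{\tfrac N2\log\tfrac1d}\Big).
\end{equation}
Near $X_0$, each arc is a graph over the axis which is $C^1$ up to $X_0$, and $u\to(0,\sqrt{-y_0})$ at $X_0$. With $t=\log\frac1r$,
\begin{equation}\label{rate}
\sup_{B_1^+}|\psi_r-\psi_0|=(e^{-2}+o(1))\sqrt{-y_0}\,\sqrt{2Nt}\;e^{-\sqrt{2Nt}}.
\end{equation}

\textbf{Case 2. Thin cusp.} For some $C$, we have $x\le d^{3/2}(\log\frac1d)^C$ on $\Gamma$ near $X_0$.

Case 1 occurs whenever $N=1$ and, along the wet half-axis,
\begin{equation}\label{crit}
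\liminf_{y\to y_0}\frac{w(y)-\sqrt{-y}}{|y-y_0|}>0 .
\end{equation}
\end{theorem}

The third result shows that \eqref{law} is attained, so the cusps suggested in \cite{VW} exist.

\begin{theorem}[Existence]\label{T3}
For $f=0$ there are solutions of \eqref{P} with a Type 2 point at which Assumption \ref{A} holds with $N=1$ and Case 1 occurs. The dry half-axis can be prescribed to be the upper one or the lower one. These solutions minimize the associated energy.
\end{theorem}

\begin{rmk}
In Case 1 the surface is not $C^{1,\alpha}$ at $X_0$ for any $\alpha>0$, and by \eqref{rate} the velocity is not H\"older continuous there. By Theorem \ref{T3}, neither property can hold in general, even for irrotational minimizers.
\end{rmk}

\begin{rmk}
We do not know whether Case 2, or the case $N=2$, actually occurs. We make no claim about Types 1 and 3.
\end{rmk}

Section 2 contains the representation formula and the barriers. Theorem \ref{T1} is proved in Section 3, Theorem \ref{T2} in Sections 4 and 5, and Theorem \ref{T3} in Section 6.

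\section{Mathematical setting of the problem}

We move $X_0$ to the origin $O$, divide $\psi$ by $\sqrt{-y_0}$, and allow the reflection $y\mapsto-y$. Put
\[
D=\partial_x^2-\tfrac1x\partial_x+\partial_y^2,\qquad s=\tfrac12x^2 .
\]
With a new continuous $f$, the problem becomes
\begin{equation}\label{Q}
D\psi=-x^2f(\psi)\ \text{ in the fluid},\qquad|\nabla\psi|=x\,\sigma(y)\ \text{ on }\Gamma,
\end{equation}
where $\sigma^2$ is affine and $\sigma(0)=1$. The function $\psi_r$ solves \eqref{Q} with $r^2f(r^2\cdot)$ and $\sigma(r\cdot)$ in place of $f$ and $\sigma$.

\subsection{The vortex sheet}
Let $\theta\in\{1,2\}$ be the number of sides of $\Gamma$ occupied by fluid; it is locally constant. Let $\nu$ be the measure $\theta\sigma\Hh$ on $\Gamma$, restricted to a small disc about $O$. In that disc, Green's formula gives
\begin{equation}\label{dist}
\operatorname{div}\big(\tfrac1x\nabla\psi\big)=\nu-xf(\psi)I_{\{\psi>0\}}\qquad\text{for }x>0,
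\end{equation}
where $I_E$ is the characteristic function of $E$. We also regard functions of $(x,y)$ as functions on $\mathbb R^4\times\mathbb R$, with $x$ the distance to the axis. Then $D(x^2h)=x^2\Delta_5h$. In integrals over $\Gamma$ the variable is usually written $(x,\eta)$. Set
\[
k(x,z)=\frac{x^2}{2(x^2+z^2)^{3/2}},\qquad\text{so that}\quad\int_{\mathbb R}k(x,z)\,dz=1 .
\]

The first lemma does not use Assumption \ref{A}.

\begin{lemma}\label{rep}
Near $O$, the function $v=2\psi/x^2$ is bounded and $v=H-U$. Here $H\in C^{1,\alpha}$, and $U$ is the Newtonian potential in $\mathbb R^5$ of the measure obtained by rotating $\frac2x\nu$. We have
\begin{equation}\label{U}
0\le U(X)\le\int\frac{x'^2\,d\nu(X')}{2|X-X'|^3},\qquad U(0,y)=\int k(x,\eta-y)\,d\nu .
\end{equation}
Moreover $U\le H$ everywhere near $O$, with equality at dry points, and $\nu(B_r^+)\le Cr$.
\end{lemma}

\begin{proof}
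By \eqref{dist}, $\psi+cx^4$ is a subsolution of $D$ in a half-disc $B_{2a}^+$ if $c$ is large. The function $h=|X-(0,a)|+|X+(0,a)|-2a$ is nonnegative and solves $Dh=0$. It is at least $2a$ on $|X|=2a$ and at most $Cx^2$ in $B_{a/2}^+$. The maximum principle gives $\psi\le Cx^2$ there.

Off the axis, $\Delta_5v=\frac2x\nu-2fI_{\{\psi>0\}}$. Since $v$ is bounded and the axis has codimension four, a cut-off argument shows that this holds across the axis, and that the measure is locally finite. The Riesz decomposition gives $v=H-U$ with $\Delta_5H$ bounded.

The fundamental solution is $(8\pi^2|X|^3)^{-1}$ and the orbit of $(x,\eta)$ has area $2\pi^2x^3$. This gives \eqref{U}. At every point, $H-U$ is the limit of the averages of $v$ over small balls. Hence it is nonnegative, and it vanishes at dry points. Integrating $U(0,y)\le C$ over $|y|<2r$ gives $\nu(B_r^+)\le Cr$.
\end{proof}

\subsection{Comparison from below}
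In the next two lemmas, $G$ is a bounded open subset of $\{x>0\}$, and $\psi\in C(\overline G)$ solves \eqref{Q} in $G$. We do not need $\sigma(0)=1$.

\begin{lemma}\label{comp}
Let $\varphi\in C(\overline G)\cap C^2(G)$ satisfy $\varphi\le\psi$ on $\partial G$. Suppose that $D\varphi>D\psi$ in the fluid, and that $\varphi_x>x\sigma$ at all points of the air where $\varphi>0$. Then $\varphi\le\psi$ in $G$.
\end{lemma}

\begin{proof}
Suppose that $\psi-\varphi$ has a negative minimum at $X\in G$. If $\psi(X)>0$, then $D\psi\ge D\varphi$ at $X$, which is excluded. If $\psi(X)=0$, then $\varphi(X)>0$, and $\psi(x+h,y)\ge\varphi_x(X)h+o(h)$ as $h\downarrow0$. But $\psi(x+h,y)\le x\sigma h+o(h)$ by \eqref{Q}, a contradiction.
\end{proof}

\begin{lemma}\label{bar}
Let $p\ge0$ be smooth and convex on $[y_1,y_2]$, and let it vanish on an open interval $I$. There is a constant $C_p$ with the following property. Let $G\subset(0,1)\times(y_1,y_2)$, $1\le A\le2$ and $0<q<1$. Suppose that $|D\psi|\le qx^2$ in the fluid, that $\psi\ge As-qp(y)$ on $\partial G$, and that
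\[
A-\tfrac12q\log\tfrac1q\,\max p''-C_pq>\sup_G\sigma .
\]
Then $\psi>0$ in $G\cap\{y\in I\}$.
\end{lemma}

\begin{proof}
Put $c=1+\max|p''''|$ and
\[
\varphi=(A-2cq)s-q\big(p+p''s\log\tfrac1x-cx^3\big).
\]
Then $\varphi\le As-qp$. Since $D(s\log\frac1x)=-1$ and $Dx^3=3x$,
\[
D\varphi=q\big(3cx-p''''s\log\tfrac1x\big)\ge2qx>D\psi .
\]
The function $p''$ is Lipschitz and vanishes on $I$, so Taylor's formula from a point of $I$ gives $p\ge c'(p'')^3$. Hence $p''\log\frac1p$ is bounded above; we read it as $0$ where $p=0$. Where $\varphi>0$ we have $x^2>qp$, and so
\[
\frac{\varphi_x}x\ge A-2cq-qp''\log\tfrac1x\ge A-\tfrac12q\log\tfrac1q\,\max p''-C_pq>\sigma ,
\]
with $C_p\ge2c$. By Lemma \ref{comp}, $\psi\ge\varphi$. For $y\in I$ we have $\varphi\ge(A-2cq)s>0$.
\end{proof}

\section{The blow-up limit at the Type 2 degenerate point}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1. Tangency.} By Lemma \ref{rep}, $\int k(x,\eta)\,d\nu=U(O)<\infty$. A point $X\in\Gamma$ near $O$ is joined to $O$ by an arc, so $\Gamma$ has length at least $x/2$ in the disc of radius $x/2$ about $X$. Therefore
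\[
(x/|X|)^3\le C\int_{B^+_{2|X|}}k\,d\nu\to0\qquad\text{as }X\to O .
\]
By connectedness, each arc is tangent to one half-axis. We shorten the arcs so that they lie in $\{x\le|y|\}$. The rest of $\nu$ is supported away from $O$, and we absorb its potential into $H$. From now on, $\nu$ is carried by the shortened arcs.

\textbf{Step 2. Convergence.} Put $\gamma=H(O)-U(O)$. Let $X$ range over a compact subset of $\{x>0\}$. By Step 1, $|rX-X'|\ge c|X'|$ for $X'\in\operatorname{supp}\nu$ and small $r$. Dominated convergence gives $v(rX)\to\gamma$ uniformly. Since $\psi_r\le Cx^2$, it follows that $\psi_r\to\gamma s$ locally uniformly in $\{x\ge0\}$.

\textbf{Step 3. Lower bound for $\gamma$.} Let $N_+$ and $N_-$ be the sums of $\theta$ over the upper and the lower arcs. Fix $\delta>0$ and average the inequality $U(0,y)\le H(0,y)$ over $0<y<r$.

The part of $\nu$ in $\{|X|>\delta\}$ contributes $\int_{|X|>\delta}k\,d\nu+o(1)$. Each upper arc has length at least $(1-2\delta)r$ in $\{\delta r<\eta<(1-\delta)r\}$, and there $\int_0^rk(x,\eta-y)\,dy\to1$ by Step 1. Letting $r\to0$ and then $\delta\to0$, we get $N_+\le\gamma$. In the same way $N_-\le\gamma$.

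\textbf{Step 4. Upper bound for $\gamma$.} Suppose that $\gamma>1$. Take $1<A<\min(\gamma,2)$, $G=(0,1)\times(-1,1)$, and $p$ as in Lemma \ref{bar} with $0\in I$ and $p(\pm1)=1$. Fix $q$ small. By Step 2, Lemma \ref{bar} applies to $\psi_r$ for small $r$. So $\Gamma$ has no points near $O$, which is false. Hence $\gamma=1$, $N_\pm\le1$ and $\theta=1$.

\textbf{Step 5. The two phases.} By Step 2, the point $(|y|,y)$ is in the fluid for small $y\ne0$. For almost every such $y$, the segment from $(0,y)$ to $(|y|,y)$ meets $\Gamma$ transversally. The number of crossings is odd if there is an arc on that side, and zero otherwise. Each crossing changes the phase, because $\theta=1$. So $(0,y)$ is dry in the first case and wet in the second. Since $\Gamma$ reaches the axis only at $O$, this holds for all small $y\ne0$.

Step 2 also shows that, near $O$,
\begin{equation}\label{air}
\text{if $(x,y)$ is in the air, then $(x',y)\in\Gamma$ for some $x'\ge x$.}
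\end{equation}
With Step 1, this shows that the fluid has full density at $O$.
\end{proof}

\section{The opening of the cusp}

We denote the arcs by $\Gamma_\pm$ and assume that $\Gamma_+$ is present. Statements about $\Gamma_+$ carry over to $\Gamma_-$ by reflection. Define
\begin{gather*}
dm=k(x,\eta)\,d\nu,\qquad m(r)=\int_{|\eta|<r}dm,\\
\tau(r)=r+r\int_{|\eta|\ge r}\frac{dm}{|\eta|},\qquad T=m+\tau .
\end{gather*}
Then $T$ is nondecreasing, $T(r)/r$ is nonincreasing, and $T(0+)=0$. The equality $\gamma=1$ reads
\begin{equation}\label{H0}
H(O)=1+\int dm .
\end{equation}

Let $a(y)=\max\{x^2:(x,y)\in\Gamma_+\}$, and let $\lambda$ be the image of $dy$ under the map $y\mapsto(\sqrt{a(y)},y)$. The \emph{excess}
\[
\mu=\Hh|_{\Gamma_+}-\lambda
\]
is a nonnegative measure, since projection onto the axis does not increase length. On $\Gamma_+$ we have $\nu=\sigma(\lambda+\mu)$.

Put $\rho_r=\sqrt{x^2+(\eta-r)^2}$. Since $k=\frac12\partial_z^2\sqrt{x^2+z^2}$,
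\[
K_r(x,\eta):=\int_0^r(r-y)\,k(x,\eta-y)\,dy=\frac{\rho_r-\rho_0}2+\frac{r\eta}{2\rho_0}.
\]
We define $S_r$ and $Q_r$ by
\begin{gather*}
S_r=\tfrac12(\rho_r-|\eta-r|)\,I_{\{0<\eta<2r\}},\\
K_r=(r-\eta)^+I_{\{\eta>0\}}+\tfrac12r^2k\,I_{\{|\eta|\ge r\}}+S_r+Q_r .
\end{gather*}

\begin{lemma}\label{idl}
Let $b=H_y(O)-\sigma'(0)$. As $r\to0$,
\begin{equation}\label{id}
\int(r-\eta)^+\sigma\,d\mu+\int S_r\,d\nu+\int Q_r\,d\nu=\tfrac12r^2m(r)+\tfrac16br^3+o(r^3).
\end{equation}
Moreover, for $x\le|\eta|$,
\begin{equation}\label{Qb}
|Q_r|\le Cr^2\min\big(|\eta|/r,\;r/|\eta|\big)\,k(x,\eta).
\end{equation}
\end{lemma}

\begin{proof}
The upper half-axis is dry, so $U(0,y)=H(0,y)$ for small $y>0$. Hence
\[
\int K_r\,d\nu=\int_0^r(r-y)H(0,y)\,dy .
\]
Subtract
\[
\int_{\Gamma_+}(r-\eta)^+d\nu=\int_0^r(r-y)\sigma\,dy+\int(r-\eta)^+\sigma\,d\mu ,
\]
and use \eqref{H0}. This gives \eqref{id}.

For $0<\eta<2r$,
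\[
Q_r=-\tfrac12(\rho_0-\eta)-\tfrac r2(1-\eta/\rho_0)-\tfrac12r^2kI_{\{\eta\ge r\}},
\]
which is $O(rx^2/\eta^2)$. For $-2r<\eta<0$ the same bound follows from $0\le K_r\le rx^2/(4\eta^2)$. For $|\eta|\ge2r$,
\begin{equation}\label{far}
Q_r=\int_0^r(r-y)\big(k(x,\eta-y)-k(x,\eta)\big)\,dy=O(r^3x^2/\eta^4).
\end{equation}
These bounds give \eqref{Qb}.
\end{proof}

\begin{lemma}\label{up}
For small $r$ and $T=T(r)$, the following statements hold.

(i) $\mu(\{\eta<r\})\le CrT$.

(ii) $|x-x'|\le C\big(rT+\sqrt{rT|y-y'|}\big)$ for $X,X'\in\Gamma\cup\{O\}$ with $|y|,|y'|\le2r$.

(iii) $x^2\le Cr^2T/\log\frac1T$ at points of $\Gamma$ with $|y|=r$.
\end{lemma}

\begin{proof}
By Lemma \ref{idl},
\begin{equation}\label{pos}
\int(r-\eta)^+d\mu+\int S_r\,d\nu\le Cr^2T .
\end{equation}
Using this at $2r$ gives (i).

(ii) Put $E=\mu(\{\eta<4r\})\le CrT$, and let $X$ precede $X'$ on $\Gamma_+$. The length of $\Gamma_+$ below height $4r$ is $4r+E$. The part before $X$ accounts for at least $y$ of it, and the part after $X'$ for at least $4r-y'$. So the part between $X$ and $X'$ has length at most $E+y'-y$ below height $4r$. As $E=o(r)$, it cannot reach that height. Thus $|X-X'|\le E+|y-y'|$, which gives (ii). For points on different arcs, pass through $O$.

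(iii) Let $(x_1,r)\in\Gamma_+$. By (ii), $x_1\le Cr\sqrt T$. We may assume that $x_1\ge rT^{3/4}$. Put $h=\delta x_1^2/(rT)$, with $\delta$ a small constant. Then $h\le r/2$, and (ii) gives $x\ge x_1/2$ on $\Gamma_+\cap\{|\eta-r|\le h\}$. Hence
\[
\int S_r\,d\nu\ge c\int_{x_1}^h\frac{x_1^2}z\,dz=cx_1^2\log\frac h{x_1}\ge c'x_1^2\log\frac1T .
\]
Now apply \eqref{pos}.
\end{proof}

\begin{proposition}\label{dich}
Either Case 2 of Theorem \ref{T2} holds and $\tau/T\to1$ along $r=2^{-j}$, or
\begin{equation}\label{slow}
T(r)/m(r)\to1\quad\text{and}\quad m(2r)/m(r)\to1\qquad\text{as }r\to0 .
\end{equation}
If $N=1$ and \eqref{crit} holds, then \eqref{slow} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{up},
\begin{equation}\label{dy}
m(r)-m(r/2)\le CT(r)/\log\tfrac1{T(r)} .
\end{equation}
Thus $m(r/2)=m(r)+o(T(r))$ and $\tau(r/2)=\frac12\tau(r)+o(T(r))$. With $\Theta=\tau/T\in[0,1]$, we obtain
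\[
\frac{T(r/2)}{T(r)}=1-\frac{\Theta(r)}2+o(1),\qquad\Theta(r/2)=\frac{\Theta(r)}{2-\Theta(r)}+o(1).
\]
For each $c<1$, the map $\Theta\mapsto\Theta/(2-\Theta)$ is at most $\Theta/(2-c)$ on $[0,c]$. So $\Theta(2^{-j})$ tends either to $0$ or to $1$. If it tends to $0$, then \eqref{slow} follows from the monotonicity of $m$ and $T$.

If it tends to $1$, then for small dyadic $r$ we have $T\le2\tau$ and $T(r)\le r^{1/2}$. By \eqref{dy}, the quantities $\tau_j=2^j\tau(2^{-j})$ satisfy $\tau_{j+1}\le(1+C/j)\tau_j$. Hence $T(r)\le r(\log\frac1r)^C$, and Lemma \ref{up} (iii) gives Case 2.

Finally, let $N=1$ and assume \eqref{crit}. Put
\[
\kappa=-\partial_\eta k=\frac{3x^2\eta}{2(x^2+\eta^2)^{5/2}},
\]
which is comparable to $k/\eta$ on $\Gamma_+$. The function $k(x,\cdot)$ is convex on $[x/2,\infty)$. For $y<0$, this and \eqref{H0} give
\[
w(y)-\sigma(y)\le|y|\Big(-b+o(1)+\int\kappa\,d\nu\Big).
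\]
So $b<\int\kappa\,d\nu\le\infty$. By convexity and \eqref{far}, $Q_r\ge r^3\kappa/6$ for $\eta\ge2r$. Therefore \eqref{id} and \eqref{Qb} give
\[
r\Big(\int_{\eta\ge2r}\kappa\,d\nu-b+o(1)\Big)\le Cm(2r).
\]
For small $r$ the bracket is at least $c\,(1+\int_{\eta\ge2r}\kappa\,d\nu)$. Hence $\tau(2r)\le Cm(2r)$, and $\Theta$ does not tend to $1$.
\end{proof}

\section{The universal profile}

Throughout this section we assume \eqref{slow}. Put
\[
m=m(r),\qquad L=\log\frac1m,\qquad q=q(r)=\frac mL .
\]
By \eqref{slow}, $r=o(q^n)$ for every $n$. Also $q(\rho)/q(r)\to1$ when $\rho/r$ stays in a compact subset of $(0,\infty)$, and for small $\rho$ and $r$,
\begin{equation}\label{potter}
q(\rho)\le C\max(\rho/r,\,r/\rho)^{1/2}\,q(r).
\end{equation}
Summing \eqref{dy} over dyadic intervals, we find
\begin{equation}\label{tail}
\int\min\big(|\eta|/r,\;r/|\eta|\big)\,dm\le Cq .
\end{equation}
The range $|\eta|\notin(r/\Lambda,\Lambda r)$ contributes at most $C\Lambda^{-1/2}q+O(r)$ to this integral.

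Unless stated otherwise, $\Gamma,\nu,\mu,\lambda,a,u,\sigma$ now refer to $\psi_r$. We work in bounded sets, on which the constants may depend, and $o(1)$ refers to $r\to0$. Then $\sigma=1+O(r)$. By Lemma \ref{up} and \eqref{air}, the air lies in $\{x^2\le Cq\}$, the mass of $\mu$ is at most $Cm$, and
\begin{equation}\label{osc}
|x-x'|\le C\big(m+\sqrt{m|y-y'|}\big)\qquad\text{on }\Gamma\cup\{O\}.
\end{equation}
The identity \eqref{id} becomes
\begin{equation}\label{id1}
\int(1-\eta)^+d\mu+\int S_1\,d\nu+\int Q_1\,d\nu=\frac m2+O(r),
\end{equation}
and $\int Q_1\,d\nu=O(q)$ by \eqref{Qb} and \eqref{tail}. We will also use the elementary formula
\begin{equation}\label{elem}
\int_{-1}^1\big(\sqrt{x^2+z^2}-|z|\big)\,dz=x^2\log\frac2x+\frac{x^2}2+O(x^4).
\end{equation}

\begin{lemma}\label{W}
The function $W=(1+m)s-\psi_r$ satisfies $|W|\le Cq$. There is $C_1$ such that
\begin{equation}\label{grad}
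|u-(0,1+m)|\le Cq/x^2\qquad\text{for }x\ge C_1\sqrt q .
\end{equation}
\end{lemma}

\begin{proof}
We use the original variables and work in $B_{\Lambda r}^+$. Write $U=U'+U''$, where $U'$ is the potential of the part of $\nu$ in $\{|\eta|<2\Lambda r\}$. By \eqref{tail},
\[
U''=\int_{|\eta|\ge2\Lambda r}dm+O(q),\qquad m(2\Lambda r)=m+O(q).
\]
With \eqref{H0}, this gives $1+m-v=U'+O(q)$.

The function $U'$ is nonnegative and bounded uniformly in $r$. Thus $sU'$ vanishes on the axis and at infinity, and it is at most $Cs\le Cqr^2$ on the support of its measure. Elsewhere it solves $D(sU')=0$. The maximum principle gives $sU'\le Cqr^2$. After rescaling, $|W|\le Cq$.

For $x\ge C_1\sqrt q$, the disc of radius $x/2$ about $X$ lies in the fluid, where $DW=O(r^2x^2)$. Interior estimates give $|\nabla W|\le Cq/x$, which is \eqref{grad}.
\end{proof}

\begin{lemma}\label{hol}
Let $(x_1,y_1)\in\Gamma\cup\{O\}$, $s_1=x_1^2/2$ and $\rho=|X-(0,y_1)|$. Then
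\begin{equation}\label{Wh}
W\le(1+m)s_1+Cq\big(\rho^{1/2}+m^{1/9}\big).
\end{equation}
Consequently, for $(x,y)\in\Gamma\cup\{O\}$,
\begin{equation}\label{ah}
|x^2-x_1^2|\le Cq\big(|y-y_1|^{1/2}+m^{1/9}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{W}, it suffices to work in $G=\{\rho<1,\ x>0\}$. Put $\omega=x/\rho$ and
\[
\Phi=\rho^{1/2}\big(1-\tfrac1{20}\omega^2\log\tfrac1\omega\big),
\]
which lies between $\frac12\rho^{1/2}$ and $\rho^{1/2}$. A computation gives
\begin{align*}
\rho^{3/2}D\Phi&=-\tfrac14-\tfrac1{20}\big(-2+3\omega^2-\tfrac94\omega^2\log\tfrac1\omega\big)\le-\tfrac1{10},\\
\rho^{3/2}\Phi_x/x&=\tfrac12-\tfrac1{20}\big((2-\tfrac32\omega^2)\log\tfrac1\omega+\omega^2-1\big).
\end{align*}
In particular $\Phi_x<0$ when $\omega$ is small. Let
\[
\varphi=(1+m)(s-s_1)-q\big(M\Phi+m^{1/9}\big).
\]
For a large constant $M$, Lemma \ref{W} gives $\varphi\le\psi_r$ on $\partial G$. In the fluid, $D\varphi\ge qM/10>D\psi_r$.

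Consider a point of the air. If $\rho\le m^{1/4}$, then \eqref{air} and \eqref{osc} give $s-s_1\le C\sqrt q\,m^{5/8}=o(qm^{1/9})$, so $\varphi<0$. If $\rho>m^{1/4}$, then $\omega\le Cm^{1/4}$, so $\varphi_x/x>1+m>\sigma$. Lemma \ref{comp} now gives \eqref{Wh}.

On $\Gamma$ we have $W=(1+m)s$ and $x^{1/2}=o(m^{1/9})$. So \eqref{ah} follows from \eqref{Wh} and the same inequality with the two points exchanged.
\end{proof}

We can now find the leading order of the opening.

\begin{proposition}\label{lead}
On $\Gamma$ we have $x^2=(2+o(1))\,q\,y^2$, uniformly for $y$ in compact subsets of $\mathbb R\setminus\{0\}$.
\end{proposition}

\begin{proof}
Since $q$ varies slowly, it suffices to consider a point $(x_1,1)\in\Gamma_+$.

\emph{Upper bound.} We may assume that $x_1^2\ge q$, so that $\log\frac1{x_1}=(\frac12+o(1))L$. By \eqref{ah}, $a(\eta)\ge(1-o(1))x_1^2$ for $|\eta-1|\le1/L$. Then \eqref{id1} and a rescaled form of \eqref{elem} give
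\[
\frac m2+Cq\ge\int S_1\,d\nu\ge(1-o(1))\frac{x_1^2}2\log\frac1{Lx_1}=(1-o(1))\frac{x_1^2L}4 .
\]
Hence $x_1^2\le(2+o(1))q$.

\emph{Lower bound.} Suppose that $s_1\le(1-3\delta)q$ along a sequence $r\to0$, for some small $\delta>0$. Choose $p$ on $[0,1]$ as in Lemma \ref{bar}, with
\[
p(0)>0,\qquad p(1)>1-2\delta,\qquad p''\le2-\delta .
\]
A modification of $(1-\frac\delta2)(y-\delta')^2$ near $y=\delta'$ will do, if $\delta'$ is small.

Let $G=(0,1)^2$. Use \eqref{Wh} at $O$ and at $(x_1,1)$, and Lemma \ref{W} on $x=1$. They give a constant $\Lambda=\Lambda(p,\delta)$ such that $W\le qp+\Lambda qs$ on $\partial G$ for small $r$. That is, $\psi_r\ge As-qp$ on $\partial G$ with $A=1+m-\Lambda q$. Since $q\log\frac1q=(1+o(1))m$,
\[
A-\tfrac12q\log\tfrac1q\,\max p''-C_pq\ge1+\big(\tfrac\delta2-o(1)\big)m>\sup\sigma .
\]
By Lemma \ref{bar}, $\Gamma_+$ has no point with height in $I$. This is impossible.
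\end{proof}

To reach the constant in \eqref{law}, we need \eqref{id1} up to $o(q)$. So far we only know that $\mu=O(qL)$. The next lemma shows that the excess is that of a straight cone.

\begin{lemma}\label{exc}
For $x\le\frac12$ and $y$ in a compact subset of $(0,\infty)$, we have $|u|\le1+Cm$ in the fluid. For every nonnegative $g\in C_c^\infty(0,\infty)$,
\[
\int g(\eta)\,d\mu=q\int g\,dy+o(q).
\]
\end{lemma}

\begin{proof}
All heights below lie in a compact subset of $(0,\infty)$. Put $R(y)=\sqrt{2q}\,y$.

\textbf{Step 1. The pressure.} Let $F$ be the primitive of $r^2f(r^2\cdot)$ with $F(0)=0$, and set
\[
P=\tfrac12|u|^2+F(\psi_r)-\tfrac12\sigma^2 .
\]
Then $F(\psi_r)=O(r^2)$, and $P=0$ on $\Gamma$. Regard $u$ as a field in $\mathbb R^3$. In the fluid it is $C^1$ and divergence free, and \eqref{Q} gives $(u\cdot\nabla)u=\nabla(\frac12|u|^2+F(\psi_r))$. Hence, in the sense of distributions,
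\[
\Delta_3P=\partial_iu_j\,\partial_ju_i\ge-\tfrac12|\operatorname{curl}u|^2\ge-Cr^4 .
\]
The function $P^+$, extended by zero to the air, satisfies the same inequality across $\Gamma$ and the dry axis.

By \eqref{grad}, $P\le C(m+q/x^2)$ for $x\ge C_1\sqrt q$. To treat the rest, test the rescaled equation \eqref{dist} with $\psi_r\zeta^2$, where $\zeta$ is a cut-off with $|\nabla\zeta|\le C/\sqrt q$. Since $\psi_r\le Cx^2$, this gives
\[
\int_{x\le C_1\sqrt q}|u|^2x\,dX\le Cq .
\]
Altogether $\int P^+x\,dX\le C(m+qL)\le Cm$. The mean value inequality gives $P\le C_2m$, which proves the first claim.

\textbf{Step 2. The speed near $\Gamma_+$.} Fix a small $\delta>0$ and a height $y_1$. Put $h=\delta y_1$ and $R_0=(1-2\delta)R(y_1)$. By Proposition \ref{lead}, for small $r$ the cylinder $\{x\le R_0,\ |y-y_1|\le h\}$ contains no fluid. On $\{R_0<x<h,\ |y-y_1|<h\}$ consider
\[
Y=C_2m\Big(2\,\frac{\log(x/R_0)}{\log(h/R_0)}+\frac{(y-y_1)^2-(x^2-R_0^2)}{h^2}\Big).
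\]
Since $x^2$ is convex in $\log x$, the quotient of logarithms is at least $(x^2-R_0^2)/h^2$. So $Y\ge0$ on $x=R_0$, and $Y\ge C_2m$ on the rest of the boundary. Also $\Delta_3Y=-2C_2m/h^2\le-Cr^4$. Thus $P^+\le Y$.

Evaluate this at $((1+\delta)R(y_1),y_1)$, and use $\log(h/R_0)\ge L/3$. We obtain
\begin{equation}\label{ray}
|u|\le1+C\delta q\qquad\text{on the ray }\ell=\{x=(1+\delta)R(y)\},
\end{equation}
for small $r$, with $C$ independent of $\delta$.

\textbf{Step 3. Upper bound.} Let $\Sigma$ be the fluid region between $\Gamma_+$ and $\ell$. It has width $O(\delta\sqrt q)$, so $\psi_r\le C\delta q$ in $\Sigma$ by Step 1. Green's formula gives
\[
\int_{\Gamma_+}g\sigma\,d\Hh=\int_\ell g\,\frac{\partial_n\psi_r}x\,d\Hh-\int_\Sigma g'\,\frac{\partial_y\psi_r}x\,dX+O(r^2).
\]
Integrate the second term by parts in $y$. Its absolute value is at most
\[
\int_\Sigma|g''|\,\psi_r\,\frac{dX}x+\int_\ell|g'|\,\psi_r\,\frac{dx}x\le C\delta q .
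\]
On $\ell$ we have $d\Hh\le(1+(1+\delta)^2q)\,dy$. With \eqref{ray}, we get $\int g\,d\mu\le q\int g\,dy+C\delta q$ for small $r$. Here $\delta$ is arbitrary.

\textbf{Step 4. Lower bound.} Orient $\Gamma_+$ away from $O$, and let $\tan\beta=\sqrt{2q}$. Along $\Gamma_+$ we have $d\Hh\ge\cos\beta\,d\eta+\sin\beta\,dx$. By Proposition \ref{lead},
\[
\int_{\Gamma_+}g\,dx=-\int_{\Gamma_+}g'x\,d\eta=\sqrt{2q}\,\Big(\int g\,dy+o(1)\Big).
\]
Therefore $\int_{\Gamma_+}g\,d\Hh\ge(1+q)\int g\,dy-o(q)$.
\end{proof}

\begin{proposition}\label{second}
For every point $(x_1,1)\in\Gamma_+$,
\[
m=x_1^2\Big(\log\frac2{x_1}-\frac12+o(1)\Big).
\]
\end{proposition}

\begin{proof}
We compute the three terms of \eqref{id1} up to $o(q)$.

Apply Lemma \ref{exc} at all smaller dyadic scales and use \eqref{potter}. This gives $\mu(\{\eta<\delta\})\le C\delta^{1/2}q$. Hence, by Lemma \ref{exc} again,
\begin{equation}\label{t1}
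\int(1-\eta)^+d\mu=\tfrac12q+o(q).
\end{equation}

In the second term we may replace $\nu$ by $\lambda$, because $S_1\le x\le C\sqrt q$. With $z=\eta-1$,
\[
\int S_1\,d\lambda=\frac12\int_{-1}^1\Big(\sqrt{x_1^2+z^2}-|z|\Big)dz+\frac12\int_0^2\frac{(a(\eta)-x_1^2)\,d\eta}{\sqrt{a(\eta)+z^2}+\sqrt{x_1^2+z^2}} .
\]
By \eqref{ah}, the last integrand is bounded by $Cq|z|^{-1/2}$ plus a function whose integral is $O(qm^{1/9}L)=o(q)$. By Proposition \ref{lead} and dominated convergence, the last term is therefore
\[
\frac q2\int_0^2\frac{\eta^2-1}{|\eta-1|}\,d\eta+o(q)=\frac q2+o(q).
\]
Using \eqref{elem} and $x_1^2=(2+o(1))q$, we conclude that
\begin{equation}\label{t2}
\int S_1\,d\nu=\frac{x_1^2}2\log\frac2{x_1}+q+o(q).
\end{equation}

In the third term, the range $|\eta|\notin(1/\Lambda,\Lambda)$ contributes at most $C\Lambda^{-1/2}q+O(r)$. On the remaining range the excess contributes $O(qm)$. Inserting $x^2=(2+o(1))q\eta^2$ in the formula for $Q_1$, we find $Q_1=\frac q2(n(\eta)+o(1))$ there, where
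\[
n(\eta)=\begin{cases}
-\eta-1-\eta^{-1}I_{\{\eta\ge1\}},&0<\eta<2,\\
(\eta-1)^{-1}-\eta^{-1},&\eta\ge2,\\
(1+|\eta|)^{-1}-|\eta|^{-1}I_{\{|\eta|\ge1\}},&\eta<0 .
\end{cases}
\]
We have $\int_0^\infty n=-4$ and $\int_{-\infty}^0n=0$. So, whether or not $\Gamma_-$ is present,
\begin{equation}\label{t3}
\int Q_1\,d\nu=-2q+o(q).
\end{equation}
Adding \eqref{t1}, \eqref{t2} and \eqref{t3} gives $m=x_1^2\log\frac2{x_1}-q+o(q)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The two cases exclude each other. By Proposition \ref{dich}, it remains to show that \eqref{slow} implies Case 1.

\textbf{Step 1. The law.} In the original variables, define
\[
\widetilde m(r)=\sum_{\text{arcs}}\int_0^r\frac{a(y)}{2y^3}\,dy ,
\]
where each arc has its own function $a$. Compare this with $m$ on each dyadic interval, using Lemma \ref{up} (i) and Proposition \ref{lead}. We get $\widetilde m=(1+O(m))\,m$.

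For a point of $\Gamma$ with $|y|=r$, put $x_1=x/r$. Propositions \ref{lead} and \ref{second} give
\begin{gather}
2\log\frac2{x_1}=L+\log L+\log2+o(1),\label{xL}\\
\frac{x_1^2}2=\frac m{L+\log L+\log2-1+o(1)} .\notag
\end{gather}
Let $t=\log\frac1r$ and $l(t)=\log(1/\widetilde m)=L+o(1)$. The function $l$ is locally absolutely continuous and increases to infinity. Since $r\widetilde m'(r)$ is a sum of $N$ terms of the form $x_1^2/2$,
\[
\big(l+\log l+\log2-1+o(1)\big)\,l'=N\qquad\text{for almost every }t.
\]
Integration gives $\frac12l^2+l\log l+(\log2-2)\,l+o(l)=Nt$. Completing the square,
\[
l+\log l+\log2=\sqrt{2Nt}+2+o(1).
\]
By \eqref{xL}, $\log\frac2{x_1}=\sqrt{Nt/2}+1+o(1)$. This is \eqref{law}.

It follows that $m=(2e^{-2}+o(1))\sqrt{2Nt}\,e^{-\sqrt{2Nt}}$. By Lemma \ref{W}, $\sup_{B_1^+}|\psi_r-s|=\frac m2+O(q)$. This is \eqref{rate}.

\textbf{Step 2. Continuity of the velocity.} Take a sequence of points in the fluid or on $\Gamma$ tending to $O$, and rescale each of them to unit distance. After passing to a subsequence, one of three cases occurs.

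If $x^2/q\to\infty$, then $u\to(0,1)$ by \eqref{grad}.

Suppose that $x^2\le Cq$ and that the points approach a wet half-axis. In a fixed ball of $\mathbb R^5$ the rescaled $v$ is bounded, satisfies $\Delta_5v=O(r^2)$, and tends to $1$ off the axis. So it tends to $1$ in $C^1$ in a smaller ball, and again $u\to(0,1)$.

In the remaining case we may adjust $r$ so that $y=1$, with $x^2\le Cq$. Put
\[
\widehat\psi(x,y)=\frac{\psi_r(\sqrt{2q}\,x,\;1+\sqrt{2q}\,y)}{2q}.
\]
By Proposition \ref{lead}, its free boundary converges locally to the line $x=1$, with air on the left. The lower bound \eqref{Wh} and the speed bound in Lemma \ref{exc} show that $\widehat\psi\to\frac12(x^2-1)^+$ locally uniformly. The Laplacian of $\widehat\psi$ is locally bounded in the fluid.

We use De Silva's theorem \cite[Theorem 1.1 and its proof]{DS} in the following form. There is $\bar\varepsilon>0$ with this property. Suppose that in the unit disc $(x-\bar\varepsilon)^+\le\varphi\le(x+\bar\varepsilon)^+$, that $|\Delta\varphi|\le\bar\varepsilon$ in $\{\varphi>0\}$, and that $|\nabla\varphi|=g$ on the free boundary. Suppose also that the centre is a free boundary point, $g(0)=1$ and $[g]_{C^{0,1/2}}\le\bar\varepsilon$. Then the free boundary in the disc of half the radius is a $C^{1,\alpha}$ graph with universally bounded norm.

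After normalization, this applies to $\widehat\psi$ in discs of a small fixed radius centred on its free boundary. Boundary and interior $C^{1,\alpha}$ estimates then give convergence of $\nabla\widehat\psi$ up to the free boundary. Hence $u\to(0,1)$ in this case too.

Since $u$ is tangent to $\Gamma$, each arc is, near $O$, a $C^1$ graph over the axis whose slope tends to $0$.
\end{proof}

\section{Existence of the universal cusp}

We return to the coordinates of \eqref{P}, with $f=0$. The construction follows the variational method of Alt, Caffarelli and Friedman \cite{AC,ACF}. We obtain monotonicity from the invariance of \eqref{P} under $\psi\mapsto\beta^{-5/2}\psi(\beta X)$, which works for either direction of the cusp.

Fix a sign $\pm$ and a small $\varepsilon>0$. Put
\[
\Dd=\{-3<y<-1,\ 0<x<\varepsilon|y|\},\qquad\psi^*=2x^2\big(\pm(y+2)\big)^+ .
\]
Let $\Dd_1=\Dd\cap\{\psi^*>0\}$ and $\Dd_0=\Dd\setminus\overline{\Dd_1}$. We minimize
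\[
J(\psi)=\int_{\Dd}\Big(\frac{|\nabla\psi|^2}x+x|y|\,I_{\{\psi>0\}}\Big)dX
\]
among functions such that $\psi-\psi^*$ lies in the closure of $C_c^\infty(\Dd)$ for the norm $(\int|\nabla\cdot|^2/x)^{1/2}$. The set of minimizers is nonempty and weakly compact. Let $\psi$ be a minimizer with the largest value of $\int\psi\,dX$.

We use the standard regularity theory away from the axis \cite{AC,ACF} (see also \cite{DY2}). The minimizer is nonnegative, is continuous on $\overline\Dd\cap\{x>0\}$, and solves $D\psi=0$ in the fluid. Its free boundary $\Gamma\subset\Dd$ is locally an analytic curve with fluid on one side. The function $\psi$ is smooth up to $\Gamma$ and satisfies the Bernoulli condition there.

\begin{lemma}\label{ex1}
If $\varepsilon$ is small, then $\psi\le\psi^*$, and $\psi>0$ in a horizontal strip of $\Dd_1$.
\end{lemma}

\begin{proof}
Put $\zeta=(\psi-\psi^*)^+$ and $E_0=\int_{\Dd_0}(|\nabla\psi|^2/x+xI_{\{\psi>0\}})\,dX$. Since $D\psi^*=0$ in $\Dd_1$, an integration by parts gives
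\[
0\ge J(\psi)-J(\psi-\zeta)\ge E_0+\int_{\Dd_1}\frac{|\nabla\zeta|^2}x\,dX-4\int_{y=-2}x\zeta\,dx .
\]
In $\Dd_0$ we have $\zeta=\psi$ and $x\le3\varepsilon$. So
\[
\int_{y=-2}x\zeta\,dx\le\int_{\Dd_0}x|\psi_y|\,dX\le\tfrac32\varepsilon E_0 .
\]
For $\varepsilon<\frac16$ this forces $\zeta=0$. In particular $\psi$ is continuous up to the axis.

Next apply Lemma \ref{bar} in $G=\Dd\cap\{\frac12<\pm(y+2)<\frac34\}$. Take $A=2$, $q=9\varepsilon^2$, and $p$ equal to $1$ at both ends of the interval. On the horizontal sides of $G$ we have $As-qp\le0$, and on the slanted side $\psi=\psi^*\ge2s$. Since $\sqrt{-y}\le\sqrt3<2$, the lemma applies for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{ex2}
Along each ray $x=\xi|y|$ with $0<\xi<\varepsilon$, the function $|y|^{-5/2}\psi$ is nondecreasing in the direction from $\Dd_0$ to $\Dd_1$.
\end{lemma}

\begin{proof}
Let $\beta$ be close to $1$, with $\beta^{\pm1}>1$. The function $\psi^\beta(X)=\beta^{-5/2}\psi(\beta X)$ minimizes $J$ on $\beta^{-1}\Dd$ for its own boundary values. One checks that $(\psi^*)^\beta\le\psi^*$, so $\psi^\beta\le\psi^*$ by Lemma \ref{ex1}.

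At each boundary point of $\Dd\cap\beta^{-1}\Dd$, either $\psi=\psi^*$ or $\psi^\beta=0$. Hence $\zeta=(\psi^\beta-\psi)^+$ vanishes on this boundary, and we extend it by zero. Then $\psi+\zeta$ and $\psi^\beta-\zeta$ are admissible for the two problems, and the sum of their energies equals that of $\psi$ and $\psi^\beta$. So $\psi+\zeta$ is a minimizer. By the choice of $\psi$, we have $\zeta=0$. Thus $\psi^\beta\le\psi$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1. A single arc.} By Lemmas \ref{ex1} and \ref{ex2}, each ray meets $\Gamma$ in a nonempty compact interval, possibly a point. This interval lies between $\Dd_0$ and the strip of Lemma \ref{ex1}. So the map $\xi=x/|y|$ from $\Gamma$ onto $(0,\varepsilon)$ is proper and has connected fibres. Hence $\Gamma$ is connected. It is therefore a simple curve, with $\xi\to0$ at one end and $\xi\to\varepsilon$ at the other.

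By Lemma \ref{rep}, $\Gamma$ has finite length near the axis. So its first end converges to a point $X_0=(0,y_0)$ with $-3<y_0<-1$, and Assumption \ref{A} holds with $N=1$. By Theorem \ref{T1} and Lemma \ref{ex2}, the half-axis pointing towards $\Dd_0$ is dry near $X_0$, and the other one is wet. The sign $\pm$ decides which is the upper one.

\textbf{Step 2. Condition \eqref{crit}.} Let $v=2\psi/x^2$ and
\[
Z=\pm\big(\tfrac12v-X\cdot\nabla v\big).
\]
Both are harmonic in the fluid region of $\mathbb R^5$, including the wet axis, and $Z\ge0$ by Lemma \ref{ex2}. If $Z$ vanished at a point, it would vanish in a whole component of the fluid. Then $|y|^{-5/2}\psi$ would be a positive constant on a ray up to $\Gamma$, which is impossible. So $Z>0$.

By Hopf's lemma at the points of $\Gamma$, there is $c>0$ such that $Z\ge cv$ on the fluid part of a small sphere about $X_0$. In the fluid inside this sphere, $Z-cv$ is harmonic and bounded below. Its boundary values are nonnegative, except possibly at the single point $X_0$, which is polar. Hence $Z\ge cv$ there.

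On the wet half-axis this reads
\[
\pm\frac d{dy}\Big(\frac w{\sqrt{-y}}\Big)=\frac Z{|y|^{3/2}}\ge\frac{cw}{|y|^{3/2}} .
\]
By \eqref{U}, \eqref{H0} and monotone convergence, $w(y)\to\sqrt{-y_0}$ as $y\to y_0$. Therefore $w/\sqrt{-y}\ge1+c'|y-y_0|$ near $X_0$ on the wet half-axis. This gives \eqref{crit}, and Theorem \ref{T2} shows that Case 1 occurs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, Axially symmetric jet flows, \emph{Arch. Rational Mech. Anal.} 81 (1983), 97--149.

\bibitem{BFV} M. Bayrami, M. Fotouhi and P. Vosooqnejad, Non-minimizing axially symmetric cavity flow, arXiv:2509.00927.

\bibitem{Br} F. Brock, Axially symmetric flow with finite cavities I, II, \emph{Z. Anal. Anwendungen} 12 (1993).

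\bibitem{DS} D. De Silva, Free boundary regularity for a problem with right hand side, \emph{Interfaces Free Bound.} 13 (2011), 223--238.

\bibitem{DHP} L. Du, J. Huang and Y. Pu, The free boundary of steady axisymmetric inviscid flow with vorticity I: near the degenerate point, arXiv:2203.09339.

\bibitem{DPY} L. Du, Y. Pu and C. Yang, Nonexistence of cusp singularities for gravity waves of extreme form, arXiv:2611.11776.

\bibitem{DY1} L. Du and C. Yang, The non-existence of horizontally flat singularity for steady axisymmetric free surface flows near stagnation points, arXiv:2309.09417.

\bibitem{DY2} L. Du and C. Yang, The free boundary of steady axisymmetric inviscid flow with vorticity II: near the non-degenerate points, arXiv:2310.09477.

\bibitem{DY3} L. Du and C. Yang, The singularity at degenerate points in steady axisymmetric compressible free surface flows with gravity, arXiv:2602.20506.

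\bibitem{DYZ} L. Du, C. Yang and F. Zhang, Optimal local gradient estimate for gravity water waves and its application to the Stokes conjecture, arXiv:2611.24046.

\bibitem{EFLS} J. Eggers, M. A. Fontelos, D. Leppinen and J. H. Snoeijer, Theory of the collapsing axisymmetric cavity, \emph{Phys. Rev. Lett.} 98 (2007), 094502.

\bibitem{Le} N. Levinson, On the asymptotic shape of the cavity behind an axially symmetric nose moving through an ideal fluid, \emph{Ann. of Math.} 47 (1946), 704--730.

\bibitem{LLWX} Y. Li, S. Lin, G. S. Weiss and C. Xie, Complete rigidity at infinity and existence of the Levinson cavity, arXiv:2608.18913.

\bibitem{VW} E. Varvaruca and G. S. Weiss, Singularities of steady axisymmetric free surface flows with gravity, \emph{Comm. Pure Appl. Math.} 67 (2014), 1263--1306.

\bibitem{We} A. Weinstein, Generalized axially symmetric potential theory, \emph{Bull. Amer. Math. Soc.} 59 (1953), 20--38.

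\end{thebibliography}

\end{document}
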